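\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\oH}{\overline{H}}
\newcommand{\ER}{\mathrm{ER}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Suboptimality of local algorithms for hypergraph max-cut\\ by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Gamarnik, Panchenko and Rahman proved that, for even $K\geq 4$, factors of i.i.d.\ fall short of the maximal cut of a sparse random $K$-uniform hypergraph of large average degree. Their proof rests on an overlap gap in the mean field $K$-spin model, which they obtained from the Parisi formula and the Guerra-Talagrand bound. We give a short proof of the full theorem that uses neither. The overlap gap follows, for all correlations between two copies of the disorder at once, from a change of signs and two applications of the Sudakov-Fernique inequality. The forbidden interval of overlaps and the loss of energy are explicit and do not depend on $K$.
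\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is a theorem of Chen, Gamarnik, Panchenko and Rahman \cite[Theorem 4]{CGPR}: in the diluted $K$-spin model with even $K\geq4$ and large connectivity, the energy reached by local algorithms is bounded away from the maximum. We prove this theorem from first principles. The outside results that we use are the Sudakov-Fernique inequality, the Efron-Stein inequality, the usual bound on the expected maximum of finitely many Gaussian variables, and the existence of the limit $P(K)$ that appears in the statement. We first recall the model and what is known about it.

\paragraph{The diluted $K$-spin model}
Throughout, $K$ is even, $[N]=\{1,\ldots,N\}$ and $\Sigma^N=\{-1,1\}^N$. A $K$-uniform hypergraph $G$ on $[N]$ is specified by the number $A_e$ of copies of each possible edge $e=(v_1,\ldots,v_K)\in[N]^K$. Writing $\sg_e=\sg_{v_1}\cdots\sg_{v_K}$, the max-cut problem on $G$ asks for the maximum over $\sg\in\Sigma^N$ of
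\begin{equation}\label{eqn:HG}
H_G(\sg)=-\sum_{e\in[N]^K}A_e\,\sg_e.
\end{equation}
The Erd\H{o}s-R\'enyi hypergraph $\G\sim\ER(K,\lm,N)$ with connectivity $\lm$ has a Poisson$(\lm N)$ number of edges, drawn independently and uniformly from $[N]^K$. Equivalently, its multiplicities $A_e$ are independent Poisson variables with mean
\[
p=\lm N^{1-K}.
\]

\paragraph{The mean field model}
The \emph{overlap} of two configurations and the \emph{magnetization} of one are
\[
R(\sg,\tau)=\frac1N\sum_{i\leq N}\sg_i\tau_i,\qquad m(\sg)=\frac1N\sum_{i\leq N}\sg_i.
\]
Given independent standard Gaussian variables $g_e$, the mean field Hamiltonian and its covariance are
\begin{equation}\label{eqn:HN}
H_N(\sg)=N^{-(K-1)/2}\sum_{e\in[N]^K}g_e\,\sg_e,\qquad \e H_N(\sg)H_N(\tau)=N R(\sg,\tau)^K.
\end{equation}
Set
\begin{equation}\label{eqn:P}
P_N=\frac1N\,\e\max_{\sg\in\Sigma^N}H_N(\sg),\qquad P(K)=\lim_{N\to\infty}P_N.
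\end{equation}
The limit exists by a theorem of Guerra and Toninelli \cite{GT}. The expected maximum of $n$ centered Gaussian variables of variance $N$ lies between $0$ and $\sqrt{2N\log n}$ (see \cite[Section 2.5]{BLM}), so
\begin{equation}\label{eqn:Pbound}
0\leq P_N\leq\sqrt{2\log 2}<6/5.
\end{equation}
The constant $P(K)$ is the benchmark for algorithms: by \cite{DMS,Sen}, the limit of $\e\max H_\G/N$ is $P(K)\sqrt\lm+o(\sqrt\lm)$ for large $\lm$.

\paragraph{Local algorithms}
A local algorithm, or factor of i.i.d., attaches independent random labels to the vertices and computes each spin, by one common rule, from the labelled ball of a fixed radius around that vertex. Gamarnik and Sudan \cite{GS} discovered, in the setting of independent sets, that such algorithms are obstructed by a gap in the possible overlaps of nearly optimal solutions. Rahman and Vir\'ag \cite{RV} made their bound sharp. For the diluted $K$-spin model this program was carried out in \cite{CGPR}, where the algorithm is run on two correlated hypergraphs.

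The hard part of \cite{CGPR} is the overlap gap in the mean field model. For two identical Hamiltonians it is derived there from the zero temperature Parisi formula \cite{AC}, the two-dimensional Guerra-Talagrand bound, and a stochastic control analysis of the associated PDEs. For all other correlations it is taken from the disorder chaos theorems of \cite{CHL,CP}, which rely on the same theory.

Later, Huang and Sellke \cite{HS1} obtained a much sharper bound for algorithms with concentrated overlaps in mean field models, and Jones, Marwaha, Sandhu and Shi \cite{JMSS} transferred it to sparse problems with random signs. That route uses a Guerra-Talagrand bound for a whole tree of replicas. Arguments that avoid such bounds are known for spherical models \cite{HS2} and, by the first moment method, for Ising spins with sufficiently large $K$ \cite{GJK}. We know of no earlier proof that covers every even $K\geq4$ without the Parisi formula.

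\paragraph{Main result}
We prove the following. Its precise form is Theorem \ref{thm:main} in Section \ref{sec:def}.

\begin{theorem}[Informal]\label{thm:informal}
There is an absolute constant $c>0$ with the following property. If $K\geq4$ is even and $\lm$ is large enough in terms of $K$, then the output $\sg$ of any local algorithm on $\G\sim\ER(K,\lm,N)$ satisfies $\e H_\G(\sg)\leq (P(K)-c)\sqrt\lm\,N$ for all large $N$.
\end{theorem}

\paragraph{A summary of the proof}
The outer argument is that of \cite{CGPR}. Run the algorithm on two inputs with correlation $t$. The mean overlap of the outputs moves continuously from nearly $0$ to $1$ as $t$ goes from $0$ to $1$, and the overlap is concentrated. For a suitable $t$, it therefore lies in a prescribed interval $[a,2a]$. It then suffices to show that pairs with such an overlap cannot have nearly maximal total energy, and this can be checked in the mean field model. We shorten these steps by working with expectations at finite $N$. One variance bound replaces the local limits and concentration estimates, and Lindeberg's method, used as in \cite{Chatterjee,Sen}, replaces the interpolation between the two models.

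What is new is the proof of the gap. It compares two effects of forcing the overlap into $[a,2a]$ for small $a$.
\begin{enumerate}
\item \emph{Correlation between the two Hamiltonians gains at most $O(a^{K-1})$.} On the constrained set, correlation increases the variance of each increment of the total energy by a factor of at most $1+O(a^{K-1})$.
\item \emph{For independent Hamiltonians, the constraint costs at least a constant times $a^2$.} Add a random field $h\sum_i z_i\sg^1_i\sg^2_i$ with Gaussian $z_i$. By symmetry, the $z_i$ may be replaced by $|z_i|$, so the field rewards an overlap $a$ by an amount of order $ha$. On the other hand, it raises the maximum by no more than adding $O(h^2N)$ spins would, that is, by $O(h^2)$. Take $h$ to be a small multiple of $a$.
\end{enumerate}
When $K\geq4$ and $a$ is small, the cost exceeds the gain.

The closest precedent for this part is Eldan's proof of disorder chaos \cite{Eldan}, which also sets a quadratic cost against a gain from correlation. In \cite[Section 2.2]{Eldan}, the cost of a given magnetization is deduced from an $O(h^2)$ bound on the effect of an external field, and that bound is taken from the Parisi formula. We prove the corresponding bound directly, in Lemma \ref{lem:pad}. The idea of viewing a weak field as the effect of additional spins comes from the cavity method (see \cite{ASS}), and the change of signs is the standard gauge symmetry of spin glasses.

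\subsection{Overlap gap property}\label{sec:introgap}

We fix the constants
\begin{equation}\label{eqn:const}
a=10^{-4},\qquad b=2a,\qquad \eta=10^{-11},
\end{equation}
which we have not tried to optimize, and let
\[
S_N=\bigl\{(\sg^1,\sg^2)\in\Sigma^N\times\Sigma^N:\ a\leq R(\sg^1,\sg^2)\leq b\bigr\}.
\]
We always take $N$ large enough that $S_N$ is nonempty and, when a connectivity $\lm$ is involved, that $p\leq1$.

For $t\in[0,1]$, let $(g^1_e,g^2_e)$, $e\in[N]^K$, be independent centered Gaussian vectors with unit variances and covariance $t$. Let $H^1$ and $H^2$ be the Hamiltonians \eqref{eqn:HN} with coefficients $g^1_e$ and $g^2_e$, and define
\begin{equation}\label{eqn:Q}
U_t(\sg^1,\sg^2)=H^1(\sg^1)+H^2(\sg^2),\qquad Q_N(t)=\frac1N\,\e\max_{S_N}U_t.
\end{equation}

\begin{theorem}\label{thm:mf}
Let $K\geq4$ be even. For all large enough $N$,
\[
\sup_{t\in[0,1]}Q_N(t)\leq 2\bigl(P(K)-\eta\bigr).
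\]
\end{theorem}

Since $H^2(-\sg)=H^2(\sg)$, constraining the absolute value of the overlap gives the same maximum. The case $t=1$ therefore also recovers \cite[Theorem 3]{CGPR}.

\paragraph{Outline of the paper}
Section \ref{sec:def} defines local algorithms and states the main theorem. Section \ref{sec:main} derives it from two energy bounds for the diluted model. These are proved in Section \ref{sec:diluted} with the help of Theorem \ref{thm:mf}. Section \ref{sec:mf}, which can be read right away, proves Theorem \ref{thm:mf}.

\section{Definitions and main result}\label{sec:def}

\paragraph{Neighbourhoods and factors}
Two vertices of a hypergraph $G$ are adjacent if some edge of $G$ contains both, and distances refer to this adjacency. Let $V_r(G,v)$ be the set of vertices at distance at most $r$ from $v$. Let $B_r(G,v)$ be the hypergraph induced on this set, with multiplicities, and rooted at $v$.

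Consider triples $(B,v,x)$ in which $B$ is a finite $K$-uniform hypergraph, every vertex of $B$ is within distance $r$ of the root $v$, and $x$ assigns a label in $[0,1]$ to each vertex. A \emph{factor of radius $r$} is a measurable $\{-1,1\}$-valued function of such triples that is invariant under hypergraph isomorphisms preserving the root and the labels. We write $\FF_r$ for the set of these factors.

\paragraph{Local algorithms}
Let $X=(X_v)_{v\in[N]}$ be independent uniform labels in $[0,1]$, independent of the hypergraph $G$. The algorithm with factor $f\in\FF_r$ returns the configuration $\sg=\sg(f,G,X)$ with coordinates
\[
\sg_v=f\bigl(B_r(G,v),\,v,\,(X_u)_{u\in V_r(G,v)}\bigr).
\]

\paragraph{Main result}
The following is \cite[Theorem 4]{CGPR}, with an explicit value of $\eta$.

\begin{theorem}\label{thm:main}
Let $K\geq4$ be even, $\eta=10^{-11}$ and $\G\sim\ER(K,\lm,N)$. Then
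\[
\limsup_{\lm\to\infty}\ \sup_r\ \sup_{f\in\FF_r}\ \limsup_{N\to\infty}\ \e\,\frac{H_\G\bigl(\sg(f,\G,X)\bigr)}{\sqrt\lm\,N}\leq P(K)-\eta.
\]
\end{theorem}

\section{Proof of the main result}\label{sec:main}

\subsection{Centering and magnetization}

Since $p\sum_e\sg_e=\lm N m(\sg)^K$ and $K$ is even, the centered Hamiltonian satisfies
\begin{equation}\label{eqn:center}
\oH_\G(\sg):=\sum_{e}(p-A_e)\sg_e=H_\G(\sg)+\lm N m(\sg)^K\geq H_\G(\sg).
\end{equation}
Let $\sg=\sg(f,\G,X)$. The law of $(\G,X)$ is invariant under permutations of the vertices, so
\[
\mu:=\e\,\sg_v=\e\, m(\sg)
\]
does not depend on $v$. The next lemma, proved in Section \ref{sec:diluted}, disposes of biased algorithms.

\begin{lemma}\label{lem:mag}
There is $\lm_0$, depending only on $K$, such that if $\lm\geq\lm_0$ and $\mu^2\geq a$, then
\[
\frac1N\,\e H_\G(\sg)\leq\sqrt\lm\,\bigl(P(K)-\eta\bigr).
\]
\end{lemma}

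\subsection{Coupled inputs and the overlap of the outputs}

Fix $t\in[0,1]$. We build two inputs $(\G^1,X^1)$ and $(\G^2,X^2)$ out of independent pairs
\begin{equation}\label{eqn:pairs}
(A^1_e,A^2_e),\ \ e\in[N]^K,\qquad (X^1_v,X^2_v),\ \ v\in[N].
\end{equation}
With probability $t$, a pair consists of one sample used twice. Otherwise it consists of two independent samples. The samples are Poisson$(p)$ for edges and uniform on $[0,1]$ for labels. Each input has the law of $(\G,X)$, and $A^1_e$ and $A^2_e$ have covariance $tp$. Define
\[
W_t(\tau^1,\tau^2)=\oH_{\G^1}(\tau^1)+\oH_{\G^2}(\tau^2),\qquad \tau^1,\tau^2\in\Sigma^N.
\]
We need the overlap gap for this model only in expectation. It is proved in Section \ref{sec:diluted}. From now on, $L$ denotes an absolute constant.

\begin{theorem}\label{thm:diluted}
Let $K\geq4$ be even and $\lm>0$. For all large enough $N$,
\[
\sup_{t\in[0,1]}\frac1N\,\e\max_{S_N}W_t\leq2\sqrt\lm\,\bigl(P(K)-\eta\bigr)+L\lm^{1/3}.
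\]
\end{theorem}

Given $f\in\FF_r$, let $\sg^\ell=\sg(f,\G^\ell,X^\ell)$ for $\ell=1,2$, and let $R_t=R(\sg^1,\sg^2)$.

\begin{lemma}\label{lem:overlap}
The function $t\mapsto\e R_t$ is continuous, with $\e R_0=\mu^2$ and $\e R_1=1$. Moreover, $\Var R_t\leq C/N$, where $C$ depends only on $K$, $\lm$ and $r$.
\end{lemma}

\begin{proof}
Conditioning on which of the finitely many pairs \eqref{eqn:pairs} use a single sample shows that $\e R_t$ is a polynomial in $t$. The two outputs are independent when $t=0$ and equal when $t=1$, which gives the values at the endpoints.

For the variance, we first note that
\begin{equation}\label{eqn:ball}
\e\,|V_r(\G,v)|^2\leq C_0=C_0(K,\lm,r).
\end{equation}
Indeed, explore $\G$ breadth first from $v$. When a vertex is processed, reveal the multiplicities of those tuples containing it that have not yet been examined. There are at most $KN^{K-1}$ such tuples. Given the past, the number of edges found is thus Poisson with mean at most $K\lm$, and each edge brings at most $K-1$ new vertices. Hence $|V_r(\G,v)|$ is stochastically dominated by the total size of generations $0,\ldots,r$ of a branching process with offspring distribution $(K-1)\cdot\mathrm{Poisson}(K\lm)$. This total has a finite second moment.

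The Efron-Stein inequality \cite[Theorem 3.1]{BLM} says that a square integrable function $Z$ of independent variables satisfies $\Var Z\leq\frac12\sum_j\e(Z-Z^{(j)})^2$, where $Z^{(j)}$ is obtained by resampling the $j$-th variable. We apply it to $Z=NR_t$ as a function of the pairs \eqref{eqn:pairs}. Changing one spin of either output changes $Z$ by at most $2$.

Resampling $(X^1_v,X^2_v)$ can affect $\sg^\ell$ only on $V_r(\G^\ell,v)$. By \eqref{eqn:ball}, $\e(Z-Z^{(v)})^2\leq16C_0$.

Now resample $(A^1_e,A^2_e)$. Nothing changes outside the event $\Omega_e$ that one of the four old and new multiplicities is nonzero, and $\p(\Omega_e)\leq4p$. Let $\G^\ell_{-e}$ be $\G^\ell$ with all copies of $e$ deleted. If $u$ is at distance more than $r$ in $\G^\ell_{-e}$ from every vertex of $e$, then $B_r(\G^\ell,u)=B_r(\G^\ell_{-e},u)$ whatever the value of $A^\ell_e$. Therefore
\[
|Z-Z^{(e)}|\leq2\cdot\mathbf 1_{\Omega_e}\sum_{\ell=1}^2\sum_{v\in e}|V_r(\G^\ell_{-e},v)|.
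\]
The double sum is independent of $\Omega_e$ and has at most $2K$ terms. Deleting edges only shrinks balls, so \eqref{eqn:ball} gives $\e(Z-Z^{(e)})^2\leq64K^2C_0\,p$.

Summing over the $N$ vertices and the $N^K$ tuples yields $\Var Z\leq(8+32K^2\lm)C_0N$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Fix $\lm\geq\lm_0$, $r$ and $f\in\FF_r$, and let $\sg=\sg(f,\G,X)$. We claim that for all large $N$,
\begin{equation}\label{eqn:goal}
\frac1N\,\e H_\G(\sg)\leq\sqrt\lm\,\bigl(P(K)-\eta\bigr)+L\lm^{1/3}+O(N^{-1/2}),
\end{equation}
where implied constants depend only on $K$, $\lm$ and $r$. The theorem follows on dividing by $\sqrt\lm$, letting $N\to\infty$, taking the supremum over $r$ and $f$, and letting $\lm\to\infty$.

If $\mu^2\geq a$, then \eqref{eqn:goal} holds by Lemma \ref{lem:mag}. Otherwise, Lemma \ref{lem:overlap} provides a value of $t$, which may depend on $N$, with $\e R_t=(a+b)/2$. By Chebyshev's inequality,
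\[
\p\bigl(R_t\notin[a,b]\bigr)=O(1/N).
\]
The function $|W_t|$ is bounded everywhere by $T=\sum_e(A^1_e+A^2_e+2p)$, and $\e T^2=O(N^2)$. Using \eqref{eqn:center} and then the Cauchy-Schwarz inequality,
\[
2\,\e H_\G(\sg)\leq\e\,W_t(\sg^1,\sg^2)\leq\e\max_{S_N}W_t+2\,\e\bigl[T\,\mathbf 1_{\{R_t\notin[a,b]\}}\bigr]=\e\max_{S_N}W_t+O(\sqrt N).
\]
Theorem \ref{thm:diluted} now gives \eqref{eqn:goal}. \qed

\section{Overlap gap in the diluted model}\label{sec:diluted}

Both Theorem \ref{thm:diluted} and Lemma \ref{lem:mag} rest on the following comparison of the two models. Estimates of this kind are well known \cite{CGPR,DMS,Sen}. We include the short proof by Lindeberg's method.

\begin{lemma}\label{lem:lindeberg}
For every $t\in[0,1]$ and every nonempty $S\subseteq\Sigma^N\times\Sigma^N$,
\[
\Bigl|\,\e\max_SW_t-\sqrt\lm\;\e\max_SU_t\,\Bigr|\leq L\lm^{1/3}N.
\]
\end{lemma}

\begin{proof}
For $\beta>0$ and an array $y=(y_e)_{e\in[N]^K}$ of vectors $y_e=(y^1_e,y^2_e)\in\mathbb R^2$, put
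\[
J_y(\sg^1,\sg^2)=\sum_e\bigl(y^1_e\sg^1_e+y^2_e\sg^2_e\bigr),\qquad
F(y)=\frac1\beta\log\sum_{(\sg^1,\sg^2)\in S}\exp\beta J_y(\sg^1,\sg^2).
\]
Then $0\leq F(y)-\max_SJ_y\leq\beta^{-1}N\log4$. Each third order partial derivative of $F$ is $\beta^2$ times a mixed third central moment of $\pm1$-valued variables, under the probability measure on $S$ proportional to $\exp\beta J_y$. It is therefore at most $8\beta^2$ in absolute value.

We have $W_t=J_\xi$ and $\sqrt\lm\,U_t=J_\zeta$, where
\[
\xi_e=(p-A^1_e,\;p-A^2_e),\qquad \zeta_e=\sqrt p\,(g^1_e,g^2_e),
\]
and we may take all these vectors to be independent. Both $\xi_e$ and $\zeta_e$ are centered, with variances $p$ and covariance $tp$. As $p\leq1$, their coordinates have third absolute moments at most $6p$.

Replace $\xi_e$ by $\zeta_e$ for one $e$ at a time. At each step, expand $F$ to second order around $y_e=0$ with the other vectors fixed. The terms of order at most two have the same expectation before and after the replacement, and the remainders have expectation $O(\beta^2p)$ with an absolute constant. There are $N^K$ steps and $pN^K=\lm N$, so the difference in the statement is at most $\beta^{-1}N\log4+O(\beta^2\lm N)$. Take $\beta=\lm^{-1/3}$.
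\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diluted}]
Apply Lemma \ref{lem:lindeberg} with $S=S_N$, and then Theorem \ref{thm:mf}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mag}]
Lemma \ref{lem:lindeberg} with $S=\Sigma^N\times\Sigma^N$ gives $\e\max\oH_\G\leq(\sqrt\lm\,P_N+L\lm^{1/3})N$. By Jensen's inequality, $\e\,m(\sg)^K\geq\mu^K\geq a^{K/2}$. Hence, by \eqref{eqn:center} and \eqref{eqn:Pbound},
\[
\frac{\e H_\G(\sg)}{\sqrt\lm\,N}\leq\frac65+L\lm^{-1/6}-\sqrt\lm\,a^{K/2}.
\]
The right side depends only on $K$ and $\lm$, and tends to $-\infty$ as $\lm\to\infty$.
\end{proof}

\section{Overlap gap in the mean field model}\label{sec:mf}

It remains to prove Theorem \ref{thm:mf}. For two pairs $\bs=(\sg^1,\sg^2)$ and $\bt=(\tau^1,\tau^2)$, and a centered Gaussian process $U$ indexed by pairs, write
\[
x_\ell=R(\sg^\ell,\tau^\ell),\qquad d_U=d_U(\bs,\bt)=\frac1{2N}\,\e\bigl(U(\bs)-U(\bt)\bigr)^2.
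\]
The Sudakov-Fernique inequality \cite[Theorem 7.2.11]{Vershynin} states that, for centered Gaussian processes $U$ and $V$ on a finite set $S$ and a constant $c>0$,
\begin{equation}\label{eqn:SF}
d_U\leq c\,d_V\ \text{ on }S\times S\qquad\Longrightarrow\qquad\e\max_SU\leq\sqrt c\;\e\max_SV.
\end{equation}

\subsection{The gain from correlation}

\begin{lemma}\label{lem:gain}
For every $t\in[0,1]$,
\[
Q_N(t)\leq Q_N(0)+\frac{12}5Kb^{K-1}.
\]
\end{lemma}

\begin{proof}
Let $\bs,\bt\in S_N$. From \eqref{eqn:HN} and $\e H^1(\sg)H^2(\tau)=tNR(\sg,\tau)^K$, we get
\begin{equation}\label{eqn:dU}
d_{U_0}=(1-x_1^K)+(1-x_2^K),\qquad d_{U_t}=d_{U_0}+t\Delta,
\end{equation}
where
\[
\Delta=\bigl[R(\sg^1,\sg^2)^K-R(\sg^1,\tau^2)^K\bigr]+\bigl[R(\tau^1,\tau^2)^K-R(\tau^1,\sg^2)^K\bigr].
\]
As $K$ is even, the first bracket equals $u^K-w^K$ with $u=|R(\sg^1,\sg^2)|\leq b$ and $w=|R(\sg^1,\tau^2)|$. For either choice of sign,
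\[
u-w\leq\bigl|R(\sg^1,\sg^2)\pm R(\sg^1,\tau^2)\bigr|\leq\frac1N\sum_{i\leq N}|\sg^2_i\pm\tau^2_i|=1\pm x_2.
\]
Thus $u-w\leq1-|x_2|\leq1-x_2^K$ and, by convexity,
\[
u^K-w^K\leq Ku^{K-1}(u-w)\leq Kb^{K-1}(1-x_2^K).
\]
Exchanging $\bs$ and $\bt$ gives the same bound for the second bracket. Hence $d_{U_t}\leq(1+2Kb^{K-1})\,d_{U_0}$ on $S_N\times S_N$, and \eqref{eqn:SF} yields
\[
Q_N(t)\leq\sqrt{1+2Kb^{K-1}}\;Q_N(0).
\]
The square root is at most $1+Kb^{K-1}$, and $0\leq Q_N(0)\leq2P_N\leq12/5$.
\end{proof}

\subsection{The cost of overlap for independent systems}

In this subsection $t=0$, so $H^1$ and $H^2$ are independent. Let $z_1,\ldots,z_N$ be standard Gaussian variables, independent of each other and of $H^1,H^2$. For $h\geq0$, define
\[
Y_h(\bs)=H^1(\sg^1)+H^2(\sg^2)+h\sum_{i\leq N}z_i\,\sg^1_i\sg^2_i.
\]
Maxima over $\bs$ below are over all of $\Sigma^N\times\Sigma^N$. We bound the maximum of $Y_h$ from both sides.

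\begin{lemma}\label{lem:gauge}
For every $h\geq0$,
\[
\frac1N\,\e\max_{\bs}Y_h(\bs)\geq Q_N(0)+\frac34\,ha.
\]
\end{lemma}

\begin{proof}
Let $\eps_i$ be the sign of $z_i$, and replace $\sg^1$ in the maximum by $\eps\sg^1=(\eps_i\sg^1_i)_{i\leq N}$. This turns $z_i$ into $|z_i|$ and $H^1(\sg^1)$ into $H^1(\eps\sg^1)$. Multiplication by $\eps$ preserves overlaps, so, given $z$ and $H^2$, the process $\sg^1\mapsto H^1(\eps\sg^1)$ has the law of $H^1$. Therefore
\begin{align*}
\e\max_{\bs}Y_h(\bs)&=\e\max_{\bs}\Bigl(U_0(\bs)+h\sum_{i\leq N}|z_i|\,\sg^1_i\sg^2_i\Bigr)\\
&\geq\e\max_{\bs}\Bigl(U_0(\bs)+h\sqrt{2/\pi}\;NR(\sg^1,\sg^2)\Bigr),
\end{align*}
where we moved the expectation over $z$ inside the maximum. Restrict the last maximum to $S_N$ and use $\sqrt{2/\pi}>3/4$.
\end{proof}

For the upper bound, $Y_h$ cannot be compared with a multiple of $U_0$, because the field changes under $\sg^1\mapsto-\sg^1$ while $U_0$ does not. We break this symmetry by appending a few spins fixed at $+1$.

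\begin{lemma}\label{lem:pad}
Let $1\leq M\leq N/2$ be an integer and let $h=\frac12\sqrt{M/N}$. Then
\[
\frac1N\,\e\max_{\bs}Y_h(\bs)\leq2P_{N+M}+12h^2.
\]
\end{lemma}

\begin{proof}
Put $\delta=M/N=4h^2\leq1/2$. The field contributes $h^2N^{-1}\sum_i(1-\sg^1_i\tau^1_i\,\sg^2_i\tau^2_i)$ to $d_{Y_h}$. Since $1-uw\leq(1-u)+(1-w)$ for $u,w\in\{-1,1\}$, \eqref{eqn:dU} gives
\begin{equation}\label{eqn:dY}
d_{Y_h}\leq\phi(x_1)+\phi(x_2),\qquad \phi(x)=1-x^K+\frac\delta4(1-x).
\end{equation}
For $\sg\in\Sigma^N$, let $\hat\sg=(\sg,1,\ldots,1)\in\Sigma^{N+M}$. Take independent copies $\hat H^1,\hat H^2$ of $H_{N+M}$ and set
\[
V(\bs)=\hat H^1(\hat\sg^1)+\hat H^2(\hat\sg^2).
\]
Then $\e\max V\leq2(N+M)P_{N+M}$. The overlap of $\hat\sg^\ell$ and $\hat\tau^\ell$ is $(x_\ell+\delta)/(1+\delta)$, so
\begin{equation}\label{eqn:dV}
d_V=\psi(x_1)+\psi(x_2),\qquad \psi(x)=(1+\delta)\Bigl(1-\Bigl(\frac{x+\delta}{1+\delta}\Bigr)^K\Bigr).
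\end{equation}

We claim that $\phi\leq(1+\delta/4)\psi$ on $[-1,1]$. Suppose first that $x\geq0$. By convexity,
\[
\Bigl(\frac{x+\delta}{1+\delta}\Bigr)^K\leq\frac{x^K+\delta}{1+\delta},
\]
so $\psi(x)\geq1-x^K\geq1-x$, and the claim follows. If $x<0$, then $|x+\delta|\leq\max(|x|,\delta)$, and so
\[
\psi(x)\geq1+\delta-(x+\delta)^K\geq1+\delta-x^K-\delta^K\geq1-x^K+\frac\delta2\geq\phi(x).
\]

By \eqref{eqn:dY} and \eqref{eqn:dV}, the claim gives $d_{Y_h}\leq(1+\delta/4)\,d_V$. Now \eqref{eqn:SF} and \eqref{eqn:Pbound} yield
\[
\frac1N\,\e\max_{\bs}Y_h(\bs)\leq2\sqrt{1+\delta/4}\,(1+\delta)P_{N+M}\leq2\Bigl(1+\frac54\delta\Bigr)P_{N+M}\leq2P_{N+M}+3\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mf}}

Take $M=\lceil a^2N/256\rceil$, so that $h=\frac12\sqrt{M/N}\to a/32$ and $P_{N+M}\to P(K)$ as $N\to\infty$. Lemmas \ref{lem:gauge} and \ref{lem:pad} give
\[
\limsup_{N\to\infty}Q_N(0)\leq2P(K)+12\Bigl(\frac a{32}\Bigr)^2-\frac34\cdot\frac{a^2}{32}=2P(K)-\frac{3a^2}{256}\leq2P(K)-\frac{a^2}{100}.
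\]
We now use the assumption $K\geq4$. As $b=2a\leq1/2$, it implies $Kb^{K-1}\leq4b^3=32a^3$. By Lemma \ref{lem:gain},
\[
\limsup_{N\to\infty}\ \sup_{t\in[0,1]}Q_N(t)\leq2P(K)-\frac{a^2}{100}+77a^3.
\]
For $a=10^{-4}$, the right side equals $2P(K)-2.3\cdot10^{-11}$, which is strictly less than $2(P(K)-\eta)$. \qed

\end{document}
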